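\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\pr}{\operatorname{par}}
\newcommand{\goodp}{\text{good}^+}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\nf}[1]{\mathrel{\downarrow_{#1}}}

\title{Good frames and Hart-Shelah examples at every cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every infinite cardinal $\lambda$ and every $n\ge1$, we construct in ZFC an abstract elementary class with amalgamation and L\"owenheim-Skolem number $\lambda$ that is categorical exactly in $\lambda,\dots,\lambda^{+n}$. It has type-full good frames exactly in $\lambda,\dots,\lambda^{+(n-1)}$. The last of these has no uniqueness triples, and the others are successful.

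We also answer the question of Boney and Vasey on $\goodp$ frames. At every cardinal there is a good frame that is not $\goodp$, but every categorical weakly successful good frame is $\goodp$.
\end{abstract}

\maketitle

\section{Introduction}

A good $\lambda$-frame is a superstable-like notion of forking for the models of size $\lambda$ in an abstract elementary class (AEC). Shelah \cite[II, III]{Sh} moves such a frame up to $\lambda^+$ using three properties. The frame is \emph{weakly successful} if it has enough uniqueness triples. It is \emph{successful} if in addition a certain ordering on models of size $\lambda^+$ is smooth. For a successful frame, being \emph{$\goodp$} makes that ordering the original one.

Boney and Vasey \cite[1.2]{BV} found the first good frames that are not weakly successful. They used the example of Hart and Shelah \cite{HS}, as analyzed by Baldwin and Kolesnikov \cite{BK}, so their frames live at the cardinals $\aleph_k$, $k<\omega$. This raises the following question.

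\begin{question}
Does the Hart-Shelah phenomenon, with its pattern of good frames, occur above every infinite cardinal?
\end{question}

The closest earlier work is by Shelah and Villaveces \cite{SVi}. They give a sentence of $\mathbb{L}_{(2^\lambda)^+,\omega}$ whose class has L\"owenheim-Skolem number $2^\lambda$. Under hypotheses on cardinal arithmetic, it is categorical in $\lambda^+,\dots,\lambda^{+(k-1)}$ and not in $\beth_{k+1}(\lambda)^+$. They ask whether this gap can be narrowed and whether the analysis of frames in \cite{BV} carries over. With a different class, we close the gap, remove the cardinal arithmetic, and determine the frames.

\begin{theorem}\label{main}
Let $\lambda$ be an infinite cardinal, let $1\le n<\omega$, and put $\theta:=\lambda^{+(n-1)}$. There is an AEC $\K=\K^{\lambda,n}$ with $\LS(\K)=\lambda$, disjoint amalgamation, joint embedding and arbitrarily large models, such that for all $\mu\ge\lambda$:
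\begin{enumerate}
\item $\K$ is categorical in $\mu$ if and only if $\mu\le\theta^+$, and stable in $\mu$ if and only if $\mu\le\theta$.
\item Two proper extensions of $M$ of size at most $\theta$ have a unique disjoint amalgam over $M$ if and only if $\|M\|<\theta$. The class is not $(<\theta,\theta)$-type short over $\theta$-sized models.
\item $\K$ is not $(\theta,\theta^+)$-tame. It is $(<\aleph_0,\le\theta)$-tame if and only if $n\ge2$.
\item If $\mu\le\theta$, then $\K$ has a unique type-full good $\mu$-frame, and this frame is $\goodp$. It is successful if $\mu<\theta$. It is not weakly successful if $\mu=\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
The class is built in Section \ref{class-sec}. Part (1) is Theorem \ref{categ} and Proposition \ref{stab}, part (2) is Theorem \ref{amalg}, part (3) is Propositions \ref{stab} and \ref{tame}, and part (4) is Theorems \ref{frame} and \ref{succ}.
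\end{proof}

Taking $n=1$ gives, for \emph{every} infinite $\lambda$, singular or not, a good $\lambda$-frame that is not weakly successful. For $n=1$ and $\lambda=\aleph_0$, part (3) answers a question from the introduction of \cite{SVa}: a good $\aleph_0$-frame does not imply that types over countable models are determined by their finite restrictions. Assuming the weak GCH, Vasey \cite{V19} showed that a bounded categoricity spectrum of an AEC with amalgamation and arbitrarily large models ends at some $\LS(\K)^{+n}$. By part (1), every such endpoint with $n\ge1$ occurs at every L\"owenheim-Skolem number. The uniqueness in part (2) is our version of the positive shortness clause of \cite[1.2]{BV}. Remark \ref{short-rmk} explains why we state it for models and not for arbitrary sequences.

Boney and Vasey also ask \cite[1.5]{BV} whether a good frame can fail to be $\goodp$, and whether a successful one can. We answer both questions. As in \cite{BV}, success is only considered for frames whose class is categorical in $\lambda$, which we call categorical frames.

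\begin{theorem}\label{main2}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item There is a categorical type-full good $\lambda$-frame that is not $\goodp$.
\item Every categorical weakly successful good $\lambda$-frame is $\goodp$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems \ref{notgoodp} and \ref{goodp}.
\end{proof}

So at each cardinal, exactly three of the four combinations of ``weakly successful'' and ``$\goodp$'' occur for categorical frames. By \cite[III.1.8]{Sh}, it follows that for a successful frame Shelah's ordering agrees with the original one on saturated models. This answers a question of Shelah recorded in \cite[\S6]{J14}. Jarden \cite{J16} had obtained the conclusion from tameness and amalgamation in $\lambda^+$.

The use of torsors and solutions comes from \cite{HS,BK}, and the idea of placing $\lambda$ many torsors over each finite set appears in \cite{SVi}. The new ingredient is a way for groups of size $\lambda$ to absorb an arbitrary set of $\lambda$ errors. Each error is read as the parity of a finite set, and the ordering of the class keeps these sets finite. We do not know whether part (1) of Theorem \ref{main} can be achieved by a sentence of $\mathbb{L}_{\lambda^+,\omega}$ for every $\lambda$. We also leave open the following question.

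\begin{question}[{\cite[1.3]{BV}}]
Is every weakly successful good frame successful?
\end{question}

\section{Preliminaries: The abstract theory}

We use the terminology of \cite[\S2]{BV} for Galois types, tameness, shortness and good frames, and write $\le$ for the ordering of an AEC. In particular, nonforking in a good frame satisfies invariance, monotonicity, extension, uniqueness, local character, continuity and symmetry, and hence transitivity.

Two amalgams of $M_1$ and $M_2$ over $M_0$ are \emph{equivalent} if they embed into one model by maps that agree on the copies of $M_1$ and $M_2$. Uniqueness of amalgams is always meant up to equivalence. A triple $(a,M,N)$ with $\gtp(a/M;N)$ basic is a \emph{uniqueness triple} if each $M_1\ge M$ in $\K_\lambda$ has a unique amalgam with $N$ over $M$ in which the type of $a$ over $M_1$ does not fork over $M$. A frame is \emph{weakly successful} if every basic type is represented by a uniqueness triple.

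\begin{fact}[{\cite[5.3.1, 5.3.2, 5.5.4]{JS}}]\label{nf}
A categorical weakly successful good $\lambda$-frame has a relation $\NF(M_0,M_1,M_2,N)$ on $\K_\lambda$, implying $M_0\le M_\ell\le N$ and $M_1\cap M_2=M_0$, with the following properties.
\begin{enumerate}
\item It is invariant under isomorphisms and symmetric in $M_1,M_2$. It is preserved by shrinking $M_1$ and $M_2$ over $M_0$, and by enlarging or shrinking the ambient model.
\item Any two extensions of $M_0$ have a unique $\NF$ amalgam.
\item (Long transitivity) If $\seq{M_i:i\le\alpha}$ and $\seq{N_i:i\le\alpha}$ are increasing continuous and $\NF(M_i,N_i,M_{i+1},N_{i+1})$ for $i<\alpha$, then $\NF(M_0,N_0,M_\alpha,N_\alpha)$.
\item If $\NF(M_0,M_1,M_2,N)$ and $a\in M_1$ has basic type over $M_0$, then $\gtp(a/M_2;N)$ does not fork over $M_0$. Conversely, this nonforking implies $\NF(M_0,M_1,M_2,N)$ when $(a,M_0,M_1)$ is a uniqueness triple.
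\end{enumerate}
\end{fact}

For $M\le N$ in $\K_{\lambda^+}$, write $M\le^{\NF}N$ if they have resolutions such that $\NF(M_i,N_i,M_{i+1},N_{i+1})$ for all $i<\lambda^+$. The frame is \emph{successful} if $\le^{\NF}$ satisfies smoothness on the saturated models of size $\lambda^+$.

\begin{defin}[{\cite[III.1.3]{Sh}}]\label{goodp-def}
A good $\lambda$-frame \emph{fails to be $\goodp$} if there are increasing continuous chains $\seq{M_i:i<\lambda^+}$ and $\seq{N_i:i<\lambda^+}$ in $\K_\lambda$, a basic type $p$ over $M_0$, and elements $a_{i+1}\in M_{i+2}$ such that:
\begin{enumerate}
\item $M_i\le N_i$ for all $i$, and $\bigcup_iM_i$ is saturated.
\item For all $i$, $\gtp(a_{i+1}/M_{i+1};M_{i+2})$ is a nonforking extension of $p$, and $\gtp(a_{i+1}/N_0;N_{i+2})$ is not.
\end{enumerate}
\end{defin}

Call $f:[J]^m\to[J]^{\le\lambda}$ a \emph{covering map} if every $v\in[J]^{m+1}$ has an element $a$ with $a\in f(v\setminus\{a\})$.

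\begin{fact}[Kuratowski \cite{Ku}; see also \cite{EHMR}]\label{kur}
For $m<\omega$, there is a covering map on $[J]^m$ if and only if $|J|\le\lambda^{+m}$.
\end{fact}

\section{The classes $\K^{\lambda,n}$}\label{class-sec}

Until the end of Section \ref{frame-sec}, fix $\lambda$, $n\ge1$ and $\theta=\lambda^{+(n-1)}$. We regard $[S]^{<\omega}$ as the group of finitely supported functions $S\to\Z$. For $v\in[S]^{<\omega}$, let $\pr(v)\in\Z$ be the parity of $|v|$. We abbreviate $w\setminus\{a\}$ to $w-a$.

\begin{defin}\label{model-def}
Let $|I|\ge\lambda$ and $c:[I]^{n+1}\to\Z$. The universe of $M(I,c)$ is the disjoint union of the set $I$ of \emph{points} and the following \emph{fibers}, for $u\in[I]^n$:
\begin{itemize}
\item for $\alpha<\lambda$, a copy $X_{u,\alpha}=\{(u,\alpha)\}\times[I\setminus u]^{<\omega}$ of $[I\setminus u]^{<\omega}$;
\item for $a\in I\setminus u$, a copy $Y_{u,a}=\{(u,a)\}\times[\lambda]^{<\omega}$ of $[\lambda]^{<\omega}$.
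\end{itemize}
The vocabulary is relational and has size $\lambda$. It consists of:
\begin{itemize}
\item predicates for $I$, for the union of the $Y$-fibers, and for each $\bigcup_uX_{u,\alpha}$;
\item a relation joining each element of a fiber over $u$ to the points of $u$, and one joining each element of $Y_{u,a}$ to $a$;
\item the ternary relation $x'=x+\{a\}$ on $X$-fibers and points, and for each $\alpha<\lambda$ the binary relation $y'=y+\{\alpha\}$ on $Y$-fibers;
\item $R(x,y)$, which holds when $x\in X_{u,\alpha}$, $y\in Y_{u,a}$ and $x(a)+y(\alpha)=1$;
\item $Q(y_0,\dots,y_n)$, which holds when, for some $w=\{a_0,\dots,a_n\}\in[I]^{n+1}$, we have $y_\ell\in Y_{w-a_\ell,a_\ell}$ for all $\ell$ and $\sum_\ell\pr(y_\ell)=c(w)$.
\end{itemize}
The models of $\K=\K^{\lambda,n}$ are the structures isomorphic to some $M(I,c)$. We write $I^M$ for the set of points of $M$.
\end{defin}

The zeros of the fibers are not named. Note that $\|M\|=|I^M|$. If $M\subseteq N$ are in $\K$, then each $Y$-fiber of $M$ is a whole fiber of $N$, and $X^M_{u,\alpha}$ is one orbit of $[I^M\setminus u]^{<\omega}$ in $X^N_{u,\alpha}$.

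\begin{defin}
A \emph{chart of $M$ at $u$} is a sequence of elements $x_{u,\alpha}\in X_{u,\alpha}$, $\alpha<\lambda$, such that for every point $a\notin u$ there is $y_{u,a}\in Y_{u,a}$ with $\neg R(x_{u,\alpha},y_{u,a})$ for all $\alpha$. A \emph{chart} of $M$ is a choice of a chart at every $u\in[I^M]^n$.

We put $M\le N$ if $M\subseteq N$ and, for each $u\in[I^M]^n$, every chart of $M$ at $u$ is a chart of $N$ at $u$.
\end{defin}

The element $y_{u,a}$ is unique. The zeros form a chart of $M(I,c)$. Given any chart $h$ of $M$, define $c_h(w)=0$ if $Q$ holds of $(y_{w-a,a})_{a\in w}$, and $c_h(w)=1$ otherwise. Taking the $x_{u,\alpha}$ and $y_{u,a}$ as zeros identifies $M$ with $M(I^M,c_h)$. We call $h$ a \emph{solution} if $c_h=0$.

The other charts $h'$ of $M$ are obtained by replacing each $x_{u,\alpha}$ with $x_{u,\alpha}+\gamma_{u,\alpha}$, subject only to the condition that the sets $\{\alpha:a\in\gamma_{u,\alpha}\}$ are finite. This adds $\{\alpha:a\in\gamma_{u,\alpha}\}$ to $y_{u,a}$. Writing $g_u(a)$ for the parity of that set, we get
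\begin{equation}\label{change}
c_{h'}(w)=c_h(w)+\sum_{a\in w}g_{w-a}(a).
\end{equation}
\emph{The functions $g_u$ that arise are exactly those whose support has size at most $\lambda$.} Indeed, the support lies in $\bigcup_\alpha\gamma_{u,\alpha}$. Conversely, given a set $S$ and an injection $j:S\to\lambda$, take $\gamma_{u,j(a)}=\{a\}$ for $a\in S$ and let the other $\gamma_{u,\alpha}$ be empty.

This description also shows that if $M\subseteq N$ and one chart of $M$ at $u$ is a chart of $N$ at $u$, then all are. In particular $M(J,c)\le M(I,c)$ whenever $J\subseteq I$ and $|J|\ge\lambda$; here and below we do not indicate restrictions of $c$. For a chart $h$ of $N$, let $N_h[J]\le N$ be the submodel corresponding to $M(J,c_h)$. If $M\le N$, then every chart of $M$ extends to a chart of $N$, since the choices at different $u$ are independent.

\begin{prop}\label{aec}
$\K$ is an AEC with $\LS(\K)=\lambda$, disjoint amalgamation, joint embedding and arbitrarily large models.
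\end{prop}
\begin{proof}
The relation $\le$ is clearly a partial order respecting isomorphisms. Coherence holds because $Y$-fibers do not grow. The submodels $N_h[J]$ give $\LS(\K)=\lambda$.

Let $\seq{M_i:i<\delta}$ be increasing, with union $M$. For each $u$, choose a chart at $u$ in the first $M_i$ containing $u$. It remains a chart in all later models. We obtain increasing identifications of $M_i$ with $M(I^{M_i},c)$, for a single function $c$. Hence $M\cong M(I^M,c)$ and $M_i\le M$. If all $M_i\le N$, then the chosen charts are charts of $N$, so $M\le N$.

Given $M_0\le M_1,M_2$, extend one chart of $M_0$ to both. We may then assume that $M_\ell=M(I_\ell,c_\ell)$ with $I_1\cap I_2=I_0$ and $c_0\subseteq c_1,c_2$. Extend $c_1\cup c_2$ by zero to $c$. Then $M(I_1\cup I_2,c)$ is a disjoint amalgam. Joint embedding is proved in the same way with $I_0$ empty.
\end{proof}

The next two lemmas are the two directions of Kuratowski's theorem.

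\begin{lemma}\label{sol}\
\begin{enumerate}
\item If $\|N\|\le\theta^+$, then $N$ has a solution.
\item If $M\le N$ and $\|N\|\le\theta$, then every solution of $M$ extends to one of $N$.
\item Suppose $M_0\le M_1,M_2\le N$, $I^{M_1}\cap I^{M_2}=I^{M_0}$, $\|N\|\le\theta$ and $\|M_0\|<\theta$. Then solutions of $M_1$ and $M_2$ extending the same solution of $M_0$ have a common extension to a solution of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a chart $h$ of $N$ extending the given solutions, if any. Call $u$ \emph{frozen} if it lies in a model on which a solution was given. Let $W=\{w:c_h(w)=1\}$. No $w\in W$ lies in such a model. We will choose $a_w\in w$ for $w\in W$ so that $w-a_w$ is not frozen and each $u$ equals $w-a_w$ for at most $\lambda$ many $w$. Then we change the chart so that $g_u(a)=1$ exactly for the pairs $(u,a)=(w-a_w,a_w)$, making no change at frozen $u$. By \eqref{change}, the result is a solution.

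In each case we arrange that $a_w\in f(t)$ for some $t\subseteq w-a_w$, where $f$ is one of at most two fixed covering maps. This gives the bound $\lambda$.

For (1), apply a covering map on $[I^N]^n$ to $w$.

For (2), pick $b\in w\setminus I^M$ and apply a covering map on $[I^N]^{n-1}$ to $w-b$. Then $b\in w-a_w$, so this set is not frozen.

For (3), note that $n\ge2$, and write $I_\ell=I^{M_\ell}$. If $w$ has a point $b\notin I_1\cup I_2$, argue as in (2). If $w\subseteq I_1\cup I_2$ has two points outside $I_1$, pick $b\in w\setminus I_2$ and argue as in (2). The set $w-a_w$ then has a point outside $I_1$ and a point outside $I_2$. The case of two points outside $I_2$ is symmetric. In the remaining case, $w$ has one point in $I_1\setminus I_0$, one in $I_2\setminus I_0$, and $n-1$ in $I_0$. Apply a covering map on $[I_0]^{n-2}$ to $w\cap I_0$.
\end{proof}

\begin{lemma}\label{obs}
Let $h,h'$ be charts of $N$. Let $D,S\subseteq I^N$ be disjoint, with $|D|=r\le n+1$ and $S$ infinite. Suppose that for all $v\in[S]^{n+1-r}$ and $w=D\cup v$, we have $c_h(w)\ne c_{h'}(w)$, while $h$ and $h'$ agree at $w-d$ for every $d\in D$. Then $r\le n$ and $|S|\le\lambda^{+(n-r)}$.
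\end{lemma}
\begin{proof}
By \eqref{change}, $\sum_{a\in v}g_{D\cup(v-a)}(a)=1$ for every such $v$. So $v$ is nonempty, and $t\mapsto S\cap\operatorname{supp}(g_{D\cup t})$ is a covering map on $[S]^{n-r}$. Apply Fact \ref{kur}.
\end{proof}

\begin{theorem}\label{categ}
$\K$ is categorical in $\mu\ge\lambda$ if and only if $\mu\le\theta^+$.
\end{theorem}
\begin{proof}
If $\mu\le\theta^+$, every model of size $\mu$ is isomorphic to $M(\mu,0)$ by Lemma \ref{sol}(1). If $\mu>\theta^+$, then $M(\mu,1)$ has no solution by Lemma \ref{obs} with $D=\emptyset$, whereas $M(\mu,0)$ has one.
\end{proof}

\section{Tameness and shortness}

Let $M\le N$ have size at most $\theta$, and fix a solution $h$ of $M$. Call a point \emph{new} if it is not in $I^M$. To each $z\in N\setminus M$ we attach a nonempty finite set $F(z/M)$ of new points and a \emph{description} over $(M,h)$. The description records which of the following cases holds, together with the listed data.
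\begin{itemize}
\item[(a)] $z$ is a point. Then $F=\{z\}$, and there are no data.
\item[(b)] $z\in X_{u,\alpha}$ and $u\not\subseteq I^M$. Then $F=u\setminus I^M$. The data are $\alpha$ and $u\cap I^M$.
\item[(c)] $z=x_{u,\alpha}+\gamma$ and $u\subseteq I^M$. Then $F=\gamma\setminus I^M$. The data are $u$, $\alpha$, $\gamma\cap I^M$ and $|F|$.
\item[(d)] $z\in Y_{u,a}$ and $u\subseteq I^M$. Then $F=\{a\}$. The data are $u$ and the finite set $\{\alpha:R(x_{u,\alpha},z)\}$.
\item[(e)] $z\in Y_{u,a}$ and $u\not\subseteq I^M$. Then $F=(u\cup\{a\})\setminus I^M$. The data are $u\cap I^M$ and $\{a\}\cap I^M$. In the \emph{exceptional case} where $n=1$, $u=\{d\}$ and $a\in I^M$, we also record whether $Q(z,y_{\{a\},d})$ holds.
\end{itemize}
The element $y_{\{a\},d}$ in (e) is determined by the chart $h$ at $\{a\}$. The set $F(z/M)$ does not depend on $h$, and it is contained in every $M'$ with $M\le M'\le N$ and $z\in M'$. Consequently, two extensions of $M$ inside $N$ are disjoint over $M$ as soon as their sets of points are.

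\begin{lemma}\label{types}
The solution $h$ extends to a solution $k$ of $N$ with $z\in N_k[I^M\cup F(z/M)]$. Two elements outside $M$ have the same type over $M$ if and only if they have the same description.
\end{lemma}
\begin{proof}
Descriptions are preserved by $\K$-embeddings over $M$, so they depend only on the type. Extend $h$ to a solution $k$ of $N$. We adjust $k$ at sets $u\not\subseteq I^M$ to put $z$ in a normal form. Nothing is needed in cases (a), (c) and (d).

In case (b), write $z=x_{u,\alpha}+\gamma$. Add $\gamma$ to both $x_{u,\alpha}$ and $x_{u,\beta}$, for some $\beta\ne\alpha$. Then $g_u=0$, so we still have a solution, and now $z=x_{u,\alpha}$.

In case (e), write $z=y_{u,a}+v$ and $w=u\cup\{a\}$. Adding $\{a\}$ to $x_{u,\alpha}$ for all $\alpha\in v$ makes $z=y_{u,a}$. It changes only $c_k(w)$, and only if $\pr(v)=1$. Outside the exceptional case, there is $b\in u$ with $w-b\not\subseteq I^M$, and we can repair $c_k(w)$ by adding $\{b\}$ to $x_{w-b,0}$. In the exceptional case, $\pr(v)$ is recorded by the description. Using only even changes, we make $v$ equal to $\emptyset$ or $\{0\}$.

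Now $z\in N_k[I^M\cup F(z/M)]$, and its coordinates are determined by its description up to renaming the new points. For two elements with the same description, this renaming gives an isomorphism over $M$ between the corresponding submodels that takes one element to the other.
\end{proof}

\begin{prop}\label{stab}
$\K$ is stable in $\mu\ge\lambda$ if and only if $\mu\le\theta$. It is not $(\theta,\theta^+)$-tame.
\end{prop}
\begin{proof}
Over a model of size $\mu\le\theta$ there are only $\mu$ descriptions.

Let $\mu>\theta$. Partition a set $I$ into sets $S_\xi$, $\xi<\mu$, of size $\theta^+$, and take $d\notin I$. For $Z\subseteq\mu$, let $c_Z$ be $1$ on the sets $\{d\}\cup v$ with $v\in[S_\xi]^n$ and $\xi\in Z$, and $0$ elsewhere. Let $p_Z$ be the type of $d$ over $M(I,0)$ in $M(I\cup\{d\},c_Z)$.

Suppose $p_Z=p_{Z'}$ and $\xi\in Z\mathbin{\triangle}Z'$. Embed the two models into one by maps agreeing on $M(I,0)$ and $d$, and extend the images of their zero charts. Lemma \ref{obs} with $D=\{d\}$ gives $|S_\xi|\le\theta$, a contradiction. So there are $2^\mu$ types. By Lemma \ref{types}, they all agree on each submodel of size at most $\theta$. Taking $\mu=\theta^+$ gives the failure of tameness.
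\end{proof}

\begin{prop}\label{tame}
If $n\ge2$, then $\K$ is $(<\aleph_0,\le\theta)$-tame. If $n=1$, it is not $(<\lambda,\lambda)$-tame.
\end{prop}
\begin{proof}
Suppose $n\ge2$. Two distinct descriptions are told apart over the finite set consisting of the points they mention and the $x_{u,\alpha}$ for the $u\subseteq I^M$ and $\alpha$ they mention. An algebraic type is told apart from any other type by its realization.

Suppose $n=1$. Let $M=M(I,0)$ with $|I|=\lambda$, let $N=M(I\cup\{d\},0)$, and let $a\in I$. The elements $y=y_{\{d\},a}$ and $y+\{0\}$ have different types over $M$. Given $A\subseteq M$ with $|A|<\lambda$, choose $\beta$ with $A\cap X_{\{a\},\beta}=\emptyset$. Adding $\{a\}$ to $x_{\{d\},0}$ and $\{d\}$ to $x_{\{a\},\beta}$ produces another solution. The induced automorphism of $N$ fixes $A$ and sends $y$ to $y+\{0\}$.
\end{proof}

\begin{theorem}\label{amalg}
Let $M_1,M_2$ be proper extensions of $M_0$ of size at most $\theta$. They have a unique disjoint amalgam over $M_0$ if and only if $\|M_0\|<\theta$. Moreover, $\K$ is not $(<\theta,\theta)$-type short over $\theta$-sized models.
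\end{theorem}
\begin{proof}
Extend one solution of $M_0$ to both $M_1$ and $M_2$. We may then assume that $M_\ell=M(I_\ell,0)$ with $I_1\cap I_2=I_0$. Put $J=I_1\cup I_2$.

Suppose $\|M_0\|<\theta$. Any disjoint amalgam can be shrunk to size at most $\theta$. By Lemma \ref{sol}(3), $M(J,0)$ then embeds into it over $M_1\cup M_2$. So it is equivalent to $M(J,0)$.

Suppose $\|M_0\|=\theta$. Pick $d_\ell\in I_\ell\setminus I_0$ for $\ell=1,2$, and let $c(w)=1$ exactly when $d_1,d_2\in w$. Both $M(J,0)$ and $M(J,c)$ are disjoint amalgams. If they were equivalent, their zero charts would extend to two charts of a common extension, agreeing at all $u\subseteq I_1$ and all $u\subseteq I_2$. Lemma \ref{obs} with $D=\{d_1,d_2\}$ and $S=I_0$ would give $n\ge2$ and $\theta\le\lambda^{+(n-2)}$, which is false.

Thus an enumeration of $M_1$ has different types over $M_2$ in these two amalgams. Consider a subsequence of length less than $\theta$. If $n\ge2$, it lies in some $M(I',0)$ with $I'\subseteq I_1$ and $\lambda\le|I'\cap I_0|\le|I'|<\theta$. Its two types over $M_2$ agree by uniqueness of disjoint amalgams over $M(I'\cap I_0,0)$. If $n=1$, the subsequence misses some $X_{\{d_1\},\beta}$. Adding $\{d_2\}$ to $x_{\{d_1\},\beta}$ turns the zero chart of $M(J,c)$ into a solution. This gives an isomorphism $M(J,0)\cong M(J,c)$ fixing $M_2$ and the subsequence.
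\end{proof}

\begin{remark}\label{short-rmk}
Positive shortness statements need a restriction on the sequences, already for the original Hart-Shelah class. In particular, \cite[1.2(1)]{BV} does not hold for arbitrary infinite sequences. Here is a counterexample, in the notation of \cite[\S3]{BV} with parameter $k\ge4$; we do not use it later.

Work in a standard model, over a countable standard submodel $M$. Take distinct new indices $b_1,\dots,b_k,a_0,a_1,\dots$. Put $u=\{b_1,\dots,b_k\}$, $w_i=u\cup\{a_i\}$ and $v_i=w_i-b_1$. Form a sequence from the zeros of the stalks $G^*_{w_i-b_\ell}$, for $i<\omega$ and $2\le\ell\le k$, and elements $y_i\in H^*_{v_i}$. If all $y_i=0$, a single element of $G^*_u$ completes all the corresponding instances of $Q$. If all $y_i=1$, no element of any extension does, since supports are finite. So the two sequences have different types. But any one $y_i$ can be flipped by an automorphism fixing $M$ and the rest of the sequence. To do so, translate $H^*_{v_i}$ by $1$, and translate by the basis vector $v_i$ the stalk $G^*_u$ and the stalks $G^*_{(v_i-b_2)\cup\{d\}}$ for $d\notin w_i$. Hence the finite subsequences have the same types over $M$.
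\end{remark}

\section{Good frames and uniqueness triples}\label{frame-sec}

Fix $\mu$ with $\lambda\le\mu\le\theta$. For $M_0\le M_1\le N$ in $\K_\mu$ and $z\in N\setminus M_1$, say that $\gtp(z/M_1;N)$ \emph{does not fork over $M_0$} if
\[F(z/M_0)\cap I^{M_1}=\emptyset.\]
Going through cases (a)--(e) gives the following reformulation.
\begin{itemize}
\item[$(*)$] Let $h_0\subseteq h_1$ be solutions of $M_0$ and $M_1$. The type does not fork over $M_0$ if and only if the description of $z$ over $(M_1,h_1)$ mentions only points of $M_0$. In that case it is also the description of $z$ over $(M_0,h_0)$.
\end{itemize}
In particular, nonforking is a property of the type.

\begin{theorem}\label{frame}
This defines the unique type-full good $\mu$-frame $\s_\mu$ on $\K$, and $\s_\mu$ is $\goodp$.
\end{theorem}
\begin{proof}
The requirements on $\K_\mu$ follow from Propositions \ref{aec} and \ref{stab}. Invariance and continuity are immediate from the definition, and extension follows from disjoint amalgamation. Monotonicity and uniqueness follow from $(*)$ and Lemma \ref{types}. For local character, use Lemma \ref{sol}(2) to choose increasing solutions along the given continuous chain. A description over the union mentions finitely many points, so $(*)$ applies.

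For symmetry, suppose that $\gtp(z/M_2;N)$ does not fork over $M_0$, and let $z'\in M_2\setminus M_0$. Lemma \ref{types} gives $M_1$ with $M_0\le M_1\le N$, $z\in M_1$ and $I^{M_1}=I^{M_0}\cup F(z/M_0)$. The set $F(z'/M_0)$ lies in $M_2$, so it misses $I^{M_1}$. Hence $\gtp(z'/M_1;N)$ does not fork over $M_0$.

Two categorical good frames on the same class with the same basic types are equal \cite[9.7]{V16}, so the frame is unique.

Finally, consider a configuration as in Definition \ref{goodp-def}. The sets $F(a_{i+1}/M_0)$ lie in $I^{M_{i+2}}\setminus I^{M_{i+1}}$, so they are pairwise disjoint. One of these $\mu^+$ sets misses $N_0$. For that $i$, $\gtp(a_{i+1}/N_0;N_{i+2})$ does not fork over $M_0$, a contradiction.
\end{proof}

\begin{theorem}\label{succ}
If $\mu<\theta$, then $\s_\mu$ is successful and $\NF$ is disjoint amalgamation. The frame $\s_\theta$ has no uniqueness triples.
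\end{theorem}
\begin{proof}
Let $\mu<\theta$. By Lemma \ref{types}, every nonalgebraic type over $M$ is represented by a triple $(z,M,N)$ with $I^N=I^M\cup F(z/M)$. In an amalgam of $N$ with $M_1$ over $M$, the type of $z$ over $M_1$ is nonforking exactly when the amalgam is disjoint. By Theorem \ref{amalg}, $(z,M,N)$ is a uniqueness triple.

Since $\NF$ amalgams exist and are disjoint, and disjoint amalgams are unique, $\NF$ is disjoint amalgamation. Any $M\le N$ in $\K_{\mu^+}$ have resolutions with $N_i\cap M=M_i$ for all $i$, so $M\le^{\NF}N$. Thus $\le^{\NF}$ coincides with $\le$ and satisfies smoothness.

Now let $M\le N$ be in $\K_\theta$ and $z\in N\setminus M$. Take any proper extension $M_1$ of $M$ in $\K_\theta$. Theorem \ref{amalg} gives two inequivalent disjoint amalgams of $N$ and $M_1$. In both, the type of $z$ over $M_1$ does not fork over $M$. So $(z,M,N)$ is not a uniqueness triple.
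\end{proof}

\section{A good frame that is not $\goodp$}

We modify the case $n=1$, writing $e$ for the index $\{e\}$. All models in this section have size $\lambda$, apart from the union of one chain at the end.

Let $c$ be a $\Z$-valued function on ordered pairs of distinct points of $I$. Define $P(I,c)$ as in Definition \ref{model-def}, except that $Q$ is now unary: for $y\in Y_{e,a}$, $Q(y)$ holds if and only if $\pr(y)=c(e,a)$. Charts and $\le$ were defined without reference to $Q$, and we keep them. The proof of coherence and the chain axioms in Proposition \ref{aec} is unchanged. A chart $h$ identifies $M$ with $P(I^M,c_h)$, where $c_h(e,a)=0$ if and only if $Q(y_{e,a})$. Formula \eqref{change} becomes
\[c_{h'}(e,a)=c_h(e,a)+g_e(a).\]
As there are only $\lambda$ points, each $g_e$ is arbitrary. So every model has a chart with $c_h=0$, and the class is categorical. Likewise, if $M\le N$, then every chart of $M$ extends to a chart $h$ of $N$ that is \emph{normal over $M$}, meaning that $c_h(e,a)=0$ whenever $e\notin I^M$.

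Let $M\le N$, $e\in I^M$ and $a\in I^N\setminus I^M$. The value $c_h(e,a)$ is the same for all charts $h$ of $N$ that extend a chart of $M$, because two charts of $M$ at $e$ differ by subsets of $I^M$. If this value is $1$, call $e$ an \emph{$M$-parent} of $a$. The notion is unchanged when $N$ is enlarged. If $M_0\le M$, the $M_0$-parents of $a$ are its $M$-parents that lie in $M_0$.

\begin{defin}
Put $M\le^*N$ if $M\le N$ and every point of $N$ outside $M$ has at most one $M$-parent.
\end{defin}

By the preceding remarks, $\le^*$ is transitive and coherent and satisfies the chain axioms for chains of length less than $\lambda^+$. For smoothness, note that two parents in the union of a chain lie in a single member of it. By \cite[II.1.23]{Sh}, there is an AEC $\K^*$ with $\LS(\K^*)=\lambda$ whose part of size $\lambda$ is this class ordered by $\le^*$.

\begin{theorem}\label{notgoodp}
$\K^*$ has a type-full good $\lambda$-frame that is not $\goodp$.
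\end{theorem}
\begin{proof}
\emph{Amalgamation.} Given $M_0\le^*M_1,M_2$, extend one chart of $M_0$ to both, make their points disjoint over $M_0$, and extend $c_1\cup c_2$ by zero. In this amalgam, the points on either side acquire no new parents on the other. So it is a $\le^*$-amalgam. Joint embedding follows from categoricity, and there are clearly no maximal models.

\emph{Types.} Fix a chart of $M$, and let $M\le^*N$ and $z\in N\setminus M$. Define $F(z/M)$ and the description of $z$ as in (a)--(e), with two changes. First, in all of case (e) we record whether $Q(z)$ holds, in place of the exceptional datum. Second, we record the $M$-parent of each point of $F(z/M)$, or that it has none. In case (c) these are recorded as a multiset, and in case (e) we note which of the two indices has which parent.

Extend the chart to a chart $k$ of $N$ normal over $M$. The changes with $g_e=0$ in the proof of Lemma \ref{types} preserve $c_k$. They let us assume that $z$ has coordinate $\emptyset$ in case (b), and coordinate $\emptyset$ or $\{0\}$, according to $Q(z)$, in case (e). The submodel $M'=N_k[I^M\cup F(z/M)]$ then contains $z$. By normality, every $M'$-parent is an $M$-parent, so $M\le^*M'\le^*N$. The description determines $(M',z)$ up to isomorphism over $M$. So descriptions again classify the nonalgebraic types, and $\K^*$ is stable in $\lambda$.

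\emph{The frame.} Say that $\gtp(z/M_1;N)$ does not fork over $M_0$ if $F(z/M_0)$ misses $I^{M_1}$ and every $M_1$-parent of a point of $F(z/M_0)$ lies in $M_0$. Then $(*)$ holds with charts in place of solutions. Invariance, monotonicity, uniqueness, local character and continuity follow as in Theorem \ref{frame}. The amalgam above gives extension.

For symmetry, suppose $\gtp(z/M_2;N)$ does not fork over $M_0$, and let $z'\in M_2\setminus M_0$. Let $M_1$ be the submodel $M'$ just constructed for $z$ over $M_0$. As before, $F(z'/M_0)$ misses $I^{M_1}$. By normality, all $M_1$-parents lie in $M_0$. So $\gtp(z'/M_1;N)$ does not fork over $M_0$.

\emph{Failure of $\goodp$.} We build an increasing continuous chain $\seq{I_i:i<\lambda^+}$ of sets of size $\lambda$, and a function $c$ that is zero except where stated. To form $I_{i+1}$, add for each $e\in I_i$ a separate set of $\lambda$ new points $a$ with $c(e,a)=1$. Also add $\lambda$ further points, and let $a_i$ be one of these. Finally, take a point $e^*$ outside all the $I_i$, and set $c(e^*,a_i)=1$ for every $i$. Put
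\[M_i=P(I_i,c),\qquad N_i=P(I_i\cup\{e^*\},c).\]
Each $a$ has at most one $e$ with $c(e,a)=1$, so all inclusions between these models satisfy $\le^*$. Using a chart normal over $M_i$, any extension of $M_i$ in $\K^*_\lambda$ embeds into $M_{i+1}$ over $M_i$. Hence $\bigcup_iM_i$ is saturated.

Let $p$ be the type over $M_0$ of a new point with no parent. Then $a_{i+1}$ realizes the nonforking extension of $p$ to $M_{i+1}$. But $e^*$ is an $N_0$-parent of $a_{i+1}$, so the type of $a_{i+1}$ over $N_0$ forks over $M_0$.
\end{proof}

\section{Weakly successful frames are $\goodp$}

Fix a categorical weakly successful good $\lambda$-frame, not necessarily type-full. By stability and amalgamation in $\lambda$, there is a saturated model $\C$ of size $\lambda^+$. Every model of size $\lambda^+$ embeds into $\C$, and isomorphisms between its $\lambda$-sized strong submodels extend to automorphisms. From now on, ``model'' means such a submodel.

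Write $A\nf{M}B$ if $\NF(M,A,B,N)$ holds for some, equivalently any, model $N\supseteq A\cup B$. We use Fact \ref{nf}(1) and (4) freely, along with three consequences of Fact \ref{nf}.
\begin{itemize}
\item[(T)] If $A\nf{M}B$, $A'\nf{B}B'$ and $A\le A'$, then $A\nf{M}B'$.
\item[(E)] If $A\nf{M}B$ and $A\le A^+$, then $f[A^+]\nf{M}B$ for some automorphism $f$ fixing $A$ pointwise.
\item[(R)] If $\seq{M_i:i\le\delta}$ is increasing continuous and $A\nf{M_0}M_\delta$, then there is an increasing continuous $\seq{A_i:i\le\delta}$ with $A_0=A$ and $A_i\nf{M_i}M_\delta$ for all $i$.
\end{itemize}
Here (T) is long transitivity for two squares. For (E), take a model $N\supseteq A\cup B$, arrange $f[A^+]\nf{A}N$, and use (T). For (R), build a chain of $\NF$ squares along $\seq{M_i}$ starting from $A$. By long transitivity and uniqueness, it can be embedded into $\C$ over $A\cup M_\delta$.

For a finite tuple $\bar a$, write $\bar a\nf{M}B$ if $A\nf{M}B$ for some model $A$ containing $\bar a$. For one element with basic type over $M$, this is nonforking in the frame. If $M\le M'\le B$, then
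\begin{equation}\label{trans}
\bar a\nf{M}B\quad\text{if and only if}\quad\bar a\nf{M}M'\text{ and }\bar a\nf{M'}B.
\end{equation}
The forward direction follows from (R). For the converse, take witnesses $A\nf{M}M'$ and $A'\nf{M'}B$. By (E), we may enlarge $A'$ and move $A$ over the original $A'$ so that $A\le A'$. Now apply (T).

The next two lemmas are essentially Shelah's; compare \cite[III.9.6]{Sh}.

\begin{lemma}\label{catch}
Let $P_0\le N$. Suppose an increasing continuous chain $\seq{P_\beta}$ is built by a procedure which, for any given $b$ of basic type over $P_\beta$, produces $P_{\beta+1}$ containing $b$. Then the elements $b$ can be chosen so that $N\le P_\beta$ for some $\beta<\lambda^+$.
\end{lemma}
\begin{proof}
Build alongside an increasing continuous chain $N_\beta\ge P_\beta$ with $N_0=N$. While $P_\beta\ne N_\beta$, choose $b\in N_\beta\setminus P_\beta$ of basic type. If this went on for $\lambda^+$ steps, we would have $N_\beta\cap\bigcup_\gamma P_\gamma=P_\beta$ on a club of $\beta$, contrary to the choice of $b$.
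\end{proof}

\begin{lemma}\label{lc}
Let $\delta<\lambda^+$ be a limit ordinal, let $\seq{M_i:i\le\delta}$ be increasing continuous, and let $\bar a$ be finite. Then $\bar a\nf{M_i}M_\delta$ for some $i<\delta$.
\end{lemma}
\begin{proof}
We build models $M_i^\beta$, increasing and continuous in both indices, with $M_i^0=M_i$ and $M_i^{\beta+1}\nf{M_i^\beta}M_\delta^\beta$ for all $i\le\delta$. Suppose $b$ has basic type over $M_\delta^\beta$. This type does not fork over $M_j^\beta$ for some successor $j<\delta$. So there is $A\ni b$ with $A\nf{M_j^\beta}M_\delta^\beta$. Use (R) to obtain $M_i^{\beta+1}$ for $i\ge j$, and put $M_i^{\beta+1}=M_i^\beta$ for $i<j$.

By Lemma \ref{catch}, we can arrange that $\bar a$ lies in some $M_\delta^\beta$, hence in $M_i^\beta$ for some $i<\delta$. Long transitivity in the upper index gives $M_i^\beta\nf{M_i}M_\delta$.
\end{proof}

The main step shows that a model of size $\lambda$ is independent from a tail of any independent sequence of length $\lambda^+$. Claim 3 below is a finite weight argument in the style of \cite[III.5]{Sh} and \cite{JSi}.

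\begin{prop}\label{tail}
Let $\seq{M_i:i<\lambda^+}$ be increasing and $M\le M_0$. Suppose $b_i\in M_{i+1}$ and $\gtp(b_i/M_i)$ does not fork over $M$ in the frame. Then for every model $P\ge M$, we have $b_i\nf{M}P$ for all sufficiently large $i$.
\end{prop}
\begin{proof}
Call $P\ge M$ \emph{free from $i$} if $\bar a\nf{M}P$ for every finite tuple $\bar a$ from $\{b_j:j\ge i\}$. Call $P$ \emph{free} if it is free from some $i<\lambda^+$. We show that every $P\ge M$ is free.

\smallskip
\emph{Claim 1. $M_i$ is free from $i$.}

We use induction on the length of the tuple. Consider $\bar ab_k$, where $k\ge i$ and the indices in $\bar a$ lie in $[i,k)$. Thus $\bar a$ lies in $M_k$. Choose $A\supseteq\bar a$ with $A\nf{M}M_i$, choose $B\ni b_k$ with $B\nf{M}M_k$, and choose a model $E\supseteq A\cup M_k$. By (E), after moving $E$ and $A$ over $M_k$, we may assume $B\nf{M}E$. By (R), there is $A'\supseteq A\cup B$ with $A'\nf{A}E$. Applying (T) to $M_i\nf{M}A$ and $E\nf{A}A'$ gives $M_i\nf{M}A'$, as required.

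\smallskip
\emph{Claim 2. If $P$ is free from $i$, $k\ge i$, and $(b_k,P,P^+)$ is a uniqueness triple, then $P^+$ is free from $k+1$.}

Let $\bar a$ have indices above $k$. By Claim 1, there is $A\supseteq\bar a$ with $b_k\nf{M}A$. There is also $E\supseteq\bar ab_k$ with $E\nf{M}P$. By (E), we may enlarge $E$ and move $A$ over the original $E$ so that $A\le E$. In particular $A\nf{M}P$. By (R), there is $A'\supseteq A\cup P$ with $A'\nf{A}E$. Then $b_k\nf{A}A'$, so \eqref{trans} gives $b_k\nf{M}A'$ and then $b_k\nf{P}A'$. Since $(b_k,P,P^+)$ is a uniqueness triple, $P^+\nf{P}A'$. Now (T) gives $A\nf{M}P^+$.

\smallskip
\emph{Claim 3. If $P$ is free and $(d,P,P^+)$ is a uniqueness triple, then $P^+$ is free.}

Suppose $P$ is free from $i$ and $P^+$ is not free. Then there are finite tuples $\bar a_r$, $r<\omega$, for which $\bar a_r\nf{M}P^+$ fails, with all indices at least $i$ and the indices of $\bar a_r$ below those of $\bar a_{r+1}$. List all these indices as $k_0<k_1<\cdots$.

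Put $P_0=P$, and choose $P_{m+1}$ so that $(b_{k_m},P_m,P_{m+1})$ is a uniqueness triple. This is possible: inductively by Claim 2, $P_m$ is free from $k_m$, so $b_{k_m}$ has basic type over $P_m$. Let $P_\omega=\bigcup_mP_m$. By Lemma \ref{lc}, there are $m$ and a model $D\ni d$ with $D\nf{P_m}P_\omega$.

Take $\bar a=\bar a_r$ with all indices at least $k_m$. Then $\bar a\nf{M}P_m$. Also $\bar a\nf{P_m}D$, since $\bar a$ lies in $P_\omega$. By \eqref{trans}, $\bar a\nf{M}D$, and so $A\nf{P}D$ for some $A\supseteq\bar a$. Thus $d\nf{P}A$, and hence $P^+\nf{P}A$. Together with $\bar a\nf{M}P$, this gives $\bar a\nf{M}P^+$, a contradiction.

\smallskip
Now let $P\ge M$ be arbitrary. By Lemma \ref{catch}, there is an increasing continuous chain $\seq{P_\beta:\beta\le\alpha}$ with $\alpha<\lambda^+$, $P_0=M$ and $P\le P_\alpha$, in which each successor step is given by a uniqueness triple. We show by induction that each $P_\beta$ is free. This is trivial for $\beta=0$, and Claim 3 handles successors. For limit $\beta$, regularity of $\lambda^+$ gives one $i$ from which all earlier $P_\gamma$ are free. Then $P_\beta$ is free from $i$, by Lemma \ref{lc} and \eqref{trans}. So $P_\alpha$ is free, and therefore so is $P$.
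\end{proof}

\begin{theorem}\label{goodp}
Every categorical weakly successful good $\lambda$-frame is $\goodp$.
\end{theorem}
\begin{proof}
Suppose we have a configuration as in Definition \ref{goodp-def}, and embed $\bigcup_iN_i$ into $\C$. Apply Proposition \ref{tail} to the chain $\seq{M_{i+1}:i<\lambda^+}$, with $M=M_0$, $b_i=a_{i+1}$ and $P=N_0$. For all large $i$, the type of $a_{i+1}$ over $N_0$ does not fork over $M_0$. It extends $p$, which is a contradiction.
\end{proof}

\end{document}
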